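\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Tr{{\rm Tr}}
\def\Ind{{\rm Ind}_S^G\,}
\def\Res{{\rm Res}_S^G\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof of the Hasse principle for $G$--trace forms}

\bigskip
{\bf Introduction}

Fix a field $k$ of characteristic $\neq 2$ and a finite group $G$. Every
$G$--Galois algebra $L$ over $k$ carries the non-degenerate $G$--invariant form
$$q_L(x,y)=\Tr_{L/k}(xy).$$
Taken together with the action of $G$, this is the {\it $G$--trace form} of $L$.
A normal basis of $L$ is called {\it self-dual} when it is orthonormal for $q_L$.

We give a short proof of the following result of Bayer--Fluckiger, Parimala and
Serre ([BPS 13, th.1.3.1]):

{\bf Theorem} - {\it Let $L$ and $L'$ be $G$--Galois algebras over a global field
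$k$ of characteristic $\neq 2$. Assume that their $G$--trace forms are isomorphic
over $k_v$ for every place $v$ of $k$. Then these forms are isomorphic over $k$.}

{\bf Corollary} - {\it A $G$--Galois algebra over such a field has a self-dual
normal basis as soon as it has one over every $k_v$.}

[Take for $L'$ the split algebra of functions $G\to k$.]

The analogous statement for arbitrary $G$--invariant forms is false, cf. [M 86].
For trace forms, it was first obtained in [BFP 11] under a hypothesis on $G$;
in positive characteristic it also follows from [BBP 13, cor.2.3]. The proof of
the general case in [BPS 13] passes to an extension of odd degree, over which the
algebras are induced from a $2$--Sylow subgroup $S$. It then applies an
induction--restriction theorem, and returns to $k$ by the descent theorem of
[BFL 90]. The induction--restriction theorem rests on Burnside rings, and on the
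absence of odd torsion in the Witt groups of algebras with involution, whose proof
takes up a large part of that paper.

These steps are replaced here by two explicit isometries, both defined over $k$:

$\bullet$ If $L$ is restricted to $S$ and induced back to $G$, the result is
$\varphi\otimes L$, where $\varphi$ is an {\it ordinary} quadratic form of odd
rank, the trace form of $L^S$. The isometry is given by multiplication in $L$
(\S1.2).

$\bullet$ The orthogonal sums of four copies of $L$ and of $L'$ are isomorphic.
The isometry is given by the matrix of Euler's four-square identity (\S2).

The theorem follows because the fourth power of a form of odd rank is congruent
to $1$ modulo $4$ (\S1.3). Two ingredients are shared with [BPS 13]. One is
Witt's cancellation theorem, which is quoted from the literature, as it is there.
The other is the Hasse principle for $2$--groups, which we deduce from the
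Hasse--Minkowski theorem in \S3.

{\it Sources.} The idea of restricting to $S$ comes from [BFS 94], [BFP 11] and
[BPS 13]. The first isometry is a version over $k$ of the familiar fact that $L$
becomes induced from $S$ over $L^S$, cf. [BFS 94, prop.2.1.1]. The second is an
explicit case of Pfister's local--global principle for hermitian forms, cf.
[S 70] and [LU 03]; multiples of trace forms are studied in [BF 07]. The
congruence for forms of odd rank is classical, and no novelty is claimed for
\S3. What appears to be new is the use of $\varphi$ to finish the proof without
leaving $k$.

\bigskip
{\bf \S1. $G$--trace forms and the local--global argument}

This \S\ contains the proof of the theorem, apart from two propositions which
are stated in \S1.1 and proved in \S2 and \S3.

\medskip
{\bf 1.1. $G$--quadratic spaces}

By a {\it $G$--quadratic space} $V=(V,q)$ we mean a $k[G]$--module of finite
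dimension over $k$, equipped with a non-degenerate $G$--invariant symmetric
bilinear form. We write $V\simeq_G V'$ if there is a $G$--linear isometry of $V$
onto $V'$. The orthogonal sum of $n$ copies of $V$ is denoted by $n\bullet V$.
If $\varphi$ is an ordinary non-degenerate quadratic form over $k$, then
$\varphi\otimes V$ is a $G$--quadratic space, with $G$ acting on the second
factor only.

{\bf Theorem 1.1.1} (Witt cancellation; [QSS 79, 3.4], [K 91, chap.II,
th.6.6.1]) - {\it Let $V,V',W$ be $G$--quadratic spaces. If
$V\oplus W\simeq_G V'\oplus W$, then $V\simeq_G V'$.}

[The references treat additive categories with duality. They apply to the
finite-dimensional $k[G]$--modules, with the $k$--linear dual, because $2$ is
invertible, idempotents split and all endomorphism rings are artinian. The
characteristic of $k$ may divide $|G|$.]

{\bf Proposition 1.1.2} - {\it Let $k$ be a global field, and let $V,V'$ be
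$G$--quadratic spaces with isomorphic underlying $k[G]$--modules. If
$V\simeq_G V'$ over $k_v$ for every real place $v$, then
$4\bullet V\simeq_G 4\bullet V'$ over $k$.}

{\bf Proposition 1.1.3} - {\it Let $k$ be a global field, and let $V,V'$ be
$S$--quadratic spaces, where $S$ is a finite $2$--group. If $V\simeq_S V'$ over
$k_v$ for every place $v$, then $V\simeq_S V'$ over $k$.}

Let $S$ be a subgroup of $G$. A $G$--quadratic space $V$, viewed as an
$S$--quadratic space, is denoted by $\Res V$. If $(W,q)$ is an $S$--quadratic
space, $\Ind W$ is the space of maps $F:G\to W$ such that $F(sg)=sF(g)$ for
$s\in S$, $g\in G$. The action of $G$ and the bilinear form are
$$(\gamma F)(g)=F(g\gamma),\qquad
(F,F')\mapsto\sum_{g\in S\backslash G}q\big(F(g),F'(g)\big).$$
This is a $G$--quadratic space of dimension $(G:S)\dim W$. An isomorphism
$W\simeq_S W'$ gives, by composition, an isomorphism $\Ind W\simeq_G\Ind W'$.

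\medskip
{\bf 1.2. Induction and restriction for trace forms}

Let $L$ be a $G$--Galois algebra over $k$, cf. [BFS 94, \S1.3]. It is a free
$k[G]$--module of rank $1$, and $\Tr_{L/k}(x)=\sum_{g\in G}g(x)$ for $x\in L$.
We also write $L$ for the $G$--quadratic space $(L,q_L)$.

Let $S$ be a $2$--Sylow subgroup of $G$. Since $L$ is free of rank $1$, the
subalgebra $L^S$ has dimension $(G:S)$, which is odd. It is the image of the
self-adjoint projector $|S|^{-1}\sum_{s\in S}s$, so $q_L$ is non-degenerate on it.
Define a form $\varphi_L$ on $L^S$ by
$$\varphi_L(a,a')=\frac1{|S|}\,q_L(a,a')=\sum_{g\in G/S}g(aa').\leqno(1.2.1)$$

{\bf Proposition 1.2.1} - {\it We have \ $\varphi_L\otimes L\simeq_G\Ind\Res L$.}

{\it Proof.} For $a\in L^S$ and $x\in L$, define $F_{a,x}:G\to L$ by
$$F_{a,x}(g)=a\,g(x).$$
Since $S$ fixes $a$, we have $F_{a,x}(sg)=sF_{a,x}(g)$. Moreover
$F_{a,\gamma x}=\gamma F_{a,x}$. Thus $a\otimes x\mapsto F_{a,x}$ is a $G$--linear
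map $\varphi_L\otimes L\to\Ind\Res L$. As $g$ runs through representatives of
$S\backslash G$, its inverse runs through representatives of $G/S$. Hence
\begin{align*}
\sum_{g\in S\backslash G}q_L\big(F_{a,x}(g),F_{a',x'}(g)\big)
&=\sum_{g\in S\backslash G}\Tr_{L/k}\big(aa'\,g(xx')\big)\\
&=\sum_{g\in S\backslash G}\Tr_{L/k}\big(g^{-1}(aa')\,xx'\big)
=\varphi_L(a,a')\,q_L(x,x').
\end{align*}
The map therefore preserves the forms. It is injective because
$\varphi_L\otimes q_L$ is non-degenerate, and bijective because both spaces have
dimension $(G:S)\,|G|$.

{\it Remark.} For any $G$--quadratic space $V$, one has
$\Ind\Res V\simeq_G k[G/S]\otimes V$, where $G$ acts on both factors. The
multiplication of $L$ lets us replace the first factor by a form on which $G$
acts trivially. This is the only place where that multiplication is used.

\medskip
{\bf 1.3. Proof of the theorem}

{\bf Theorem 1.3.1} - {\it Let $L,L'$ be $G$--Galois algebras over a global field
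$k$ of characteristic $\neq2$. If $L\simeq_G L'$ over $k_v$ for every place $v$,
then $L\simeq_G L'$ over $k$.}

{\it Proof.} Let $S$ be a $2$--Sylow subgroup of $G$. By prop.1.1.3, there is an
isomorphism
$$\Res L\simeq_S\Res L'.$$
It maps $L^S$ onto $L'^{\,S}$, so $\varphi_L\simeq\varphi_{L'}$ by (1.2.1). Call
this form $\varphi$. Inducing the same isomorphism to $G$ and applying prop.1.2.1,
we get $\varphi\otimes L\simeq_G\varphi\otimes L'$, and hence
$$\varphi^{\otimes4}\otimes L\simeq_G\varphi^{\otimes4}\otimes L'.\leqno(1.3.1)$$

Write $\varphi=\langle a_1,\dots,a_n\rangle$. Since $n$ is odd,
$$\varphi^{\otimes2}\ \simeq\ n\bullet\langle1\rangle\ \oplus\
2\bullet\bigoplus_{i<j}\langle a_ia_j\rangle
\ \simeq\ \langle1\rangle\oplus2\bullet\psi$$
for some form $\psi$. Squaring again gives
$\varphi^{\otimes4}\simeq\langle1\rangle\oplus4\bullet\theta$, with
$\theta=\psi\oplus\psi^{\otimes2}$. Thus (1.3.1) reads
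$$L\ \oplus\ \big(\theta\otimes(4\bullet L)\big)\ \simeq_G\
L'\ \oplus\ \big(\theta\otimes(4\bullet L')\big).$$
Both $L$ and $L'$ are free $k[G]$--modules of rank $1$, so prop.1.1.2 gives
$4\bullet L\simeq_G4\bullet L'$. The second summands are therefore isomorphic,
and th.1.1.1 gives $L\simeq_G L'$.

\bigskip
\centerline{\bf \S2. Four copies of a $G$--quadratic space}

In \S2 and \S3, $k$ is a global field of characteristic $\neq2$. We use the
Hasse--Minkowski theorem ([La 05, chap.VI, \S3]) in its two usual forms: over
such a field, a quadratic form which is isotropic at every place is isotropic,
and two forms which are isomorphic at every place are isomorphic.

\medskip
{\bf 2.1. Sums of four squares}

{\bf Lemma 2.1.1} - {\it Let $C$ be a finite-dimensional commutative $k$--algebra,
and let $u\in C^\times$. If $\tau(u)>0$ for every ring homomorphism
$\tau:C\to\R$, then $u$ is a sum of four squares in $C$.}

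{\it Proof.} If $C$ is a field, this is the theorem of Hilbert and Siegel. The
form $\langle1,1,1,1,-u\rangle$ is isotropic at the finite places because its
rank is $5$, at the real places by hypothesis, and trivially at the complex
places. It is thus isotropic over $C$, so $\langle1,1,1,1\rangle$ represents $u$.

In general, let $N$ be the nilradical of $C$. Then $C/N$ is a product of global
fields, so $u\equiv w\pmod N$, where $w$ is a sum of four squares in $C$. The
element $w$ is invertible and $uw^{-1}\in1+N$. Every element of $1+N$ is a
square, since the binomial series for $(1+X)^{1/2}$ has coefficients in
${\bf Z}[1/2]$. Hence $u=t^2w$ for some $t\in C$, and $u$ is a sum of four squares.

\medskip
{\bf 2.2. Proof of proposition 1.1.2}

Let $q,q'$ be the forms on $V,V'$, and put $H={\rm Hom}_{k[G]}(V,V')$. To $f\in H$
we attach the endomorphism $u_f$ of $V$ defined by
$$q(u_fx,y)=q'(fx,fy)\qquad(x,y\in V).\leqno(2.2.1)$$
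It is self-adjoint and commutes with $G$. The same definition applies over each
$k_v$, to the elements of
$H_v=H\otimes k_v={\rm Hom}_{k_v[G]}(V\otimes k_v,V'\otimes k_v)$.

{\it Choice of $f$.} We claim that there is a bijective $f\in H$ such that, at
every real place, all real eigenvalues of $u_f$ are $>0$.

If $k$ has no real place, any isomorphism of $k[G]$--modules will do. Otherwise,
for each real place $v$, let $U_v$ be the set of $f\in H_v$ for which $u_f$ has
no eigenvalue in $(-\infty,0]$. This set is open. It is not empty, since by
hypothesis $H_v$ contains an isometry $f$, and then $u_f=1$. By weak
approximation in the vector space $H$, some $f\in H$ lies in all the $U_v$. For
this $f$, the endomorphism $u_f$ is invertible. So $f$ is injective by (2.2.1),
hence bijective. This proves the claim.

{\it The isometry.} Put $u=u_f$ and $C=k[u]\subset{\rm End}(V)$. The algebra $C$
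is commutative, its elements are self-adjoint and commute with $G$, and
$u\in C^\times$. A ring homomorphism $\tau:C\to\R$ induces a real place $v$ of
$k$. By the Cayley--Hamilton theorem, $\tau(u)$ is an eigenvalue of $u$ on
$V\otimes k_v$, so $\tau(u)>0$. Lemma 2.1.1 now gives
$$u=a^2+b^2+c^2+d^2,\qquad a,b,c,d\in C.$$
Consider the $G$--linear endomorphism
$$T=\begin{pmatrix}a&-b&-c&-d\\ b&a&-d&c\\ c&d&a&-b\\ d&-c&b&a\end{pmatrix}$$
of $4\bullet V$. Its entries are self-adjoint, so its adjoint is the transposed
matrix ${}^tT$. They commute, so ${}^tT\,T=uI_4$. In particular $T$ is invertible.
Extend $q,q',u,f$ to four copies, keeping the same letters. Then
$$q(Tx,Ty)=q(ux,y)=q'(fx,fy)\qquad(x,y\in4\bullet V).$$
Hence $f\circ T^{-1}$ is a $G$--linear isometry of $4\bullet V$ onto $4\bullet V'$.

\bigskip
\centerline{\bf \S3. The Hasse principle for $2$--groups}

Let $S$ be a finite $2$--group. The algebra $k[S]$ is semisimple; let $\sigma$ be
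its $k$--linear involution $s\mapsto s^{-1}$. A simple algebra is called
{\it split} if it is a matrix algebra over its center.

\medskip
{\bf 3.1. The simple factors of $k[S]$}

We need three classical facts.

(a) A non-split central simple algebra over a number field is non-split at two
places at least, and its index is equal to its exponent
(Albert--Brauer--Hasse--Noether; [Re 75, \S32]).

(b) A simple factor of $\Q[S]$ is split at each finite place of its center which
does not divide $|S|$ ([Re 75, \S41]).

(c) An irreducible complex representation of $S$ which belongs to a quaternionic
factor of $\R[S]$ has a non-degenerate invariant alternating form
(Frobenius--Schur; [Se 77, \S13.2]).

The next lemma goes back to Roquette [Ro 58]; see also [BFP 11, prop.3.7].

{\bf Lemma 3.1.1} - {\it Let $B$ be a non-split simple factor of $k[S]$. Then $B$
is stable under $\sigma$, the involution $\sigma$ is symplectic on $B$, and $B$
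is a matrix algebra over a quaternion division algebra.}

{\it Proof.} Let $k_0$ be the prime field of $k$. We have $B=A\otimes_ZK$, where
$A$ is a simple factor of $k_0[S]$, $Z$ is its center, and $K$ is one of the
fields whose product is $Z\otimes_{k_0}k$. The algebra $A$ is not split, so
$k_0=\Q$ by Wedderburn's theorem on finite division rings.

The field $Z$ is generated by character values, so it lies in the field of
$|S|$--th roots of unity. The prime $2$ is totally ramified in that field, so $Z$
has only one place above $2$. By (a) and (b), $A$ is non-split at some real place
$Z\to\R$. Write $A\otimes_Z\C={\rm End}(W)$ for this embedding. By (c), $W$ has
a non-degenerate $S$--invariant alternating form. The adjoint of $s\in S$ for
this form is $s^{-1}$. Hence $\sigma$ preserves $A$, and is $Z$--linear and
symplectic on it.

It follows that $\sigma$ preserves $B$, and is $K$--linear and symplectic on it.
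In particular $B\simeq B^{\rm op}$ over $K$. So $B$ has exponent $2$, and its
index is $2$ by (a).

\medskip
{\bf 3.2. Proof of proposition 1.1.3}

The formula $h(x,y)=\sum_{s\in S}q(x,sy)\,s$ identifies $S$--quadratic spaces with
nonsingular hermitian forms over $(k[S],\sigma)$. Such a form is the orthogonal
sum of its components, one for each $\sigma$--orbit of simple factors. We compare
the components of $V$ and $V'$ one at a time. Their underlying modules are
isomorphic: a module over a simple algebra is determined by its dimension, which
can be read off over any $k_v$.

If $\sigma$ exchanges two factors, a form over their product is hyperbolic. It is
determined by its module, and there is nothing more to prove.

Let $B$ be a factor stable under $\sigma$, let $K$ be its center, and let $K_0$
be the subfield of $K$ fixed by $\sigma$. We use hermitian Morita equivalence
([K 91, chap.I, \S9]): if $(B,\sigma)$ is the endomorphism algebra of an
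$\epsilon$--hermitian space over a division algebra with involution $D$, with the
adjoint involution, then hermitian forms over $B$ correspond to
$\epsilon$--hermitian forms over $D$, compatibly with extension of scalars. By
lemma 3.1.1 and the description of involutions in [KMRT 98, th.4.2], there are
four cases:

\begin{center}
\begin{tabular}{ll}
$(B,\sigma)$ & corresponding forms\\ \hline
split, symplectic & alternating, over $K$\\
split, orthogonal & symmetric, over $D=K=K_0$\\
split, unitary & hermitian, over the quadratic extension $D=K$ of $K_0$\\
non-split, symplectic & hermitian, over a quaternion division $K_0$--algebra $D$
\end{tabular}
\end{center}

In the last two lines the involution of $D$ is its standard conjugation.

Alternating forms are determined by their rank, which settles the first case. In
the other three, a form $h$ over $D$ is determined up to isomorphism by the
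quadratic form $x\mapsto h(x,x)$ over $K_0$. This is clear if $D=K_0$, and is
Jacobson's theorem otherwise ([J 40]; [S 85, chap.10, \S1]). The two quadratic
forms so obtained from $V$ and $V'$ become isomorphic over $K_0\otimes_kk_v$ for
every $v$, hence over every completion of $K_0$. By the Hasse--Minkowski theorem
they are isomorphic over $K_0$. All the components of $V$ and $V'$ are thus
isomorphic, and $V\simeq_SV'$.

\bigskip
\centerline{\bf References}

[BBP 13] E. Bayer--Fluckiger, N. Bhaskhar \& R. Parimala, {\it Hasse principle
for $G$--quadratic forms}, Documenta Math. {\bf 18} (2013), 383--392.

[BF 07] E. Bayer--Fluckiger, {\it Multiples of trace forms and algebras with
involution}, Int. Math. Res. Notices (2007), article rnm112.

[BFL 90] E. Bayer--Fluckiger \& H.W. Lenstra, Jr., {\it Forms in odd degree
extensions and self-dual normal bases}, Amer. J. Math. {\bf 112} (1990), 359--373.

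[BFP 11] E. Bayer--Fluckiger \& R. Parimala, {\it Galois algebras, Hasse principle
and induction--restriction methods}, Documenta Math. {\bf 16} (2011), 677--707.

[BFS 94] E. Bayer--Fluckiger \& J--P. Serre, {\it Torsions quadratiques et bases
normales autoduales}, Amer. J. Math. {\bf 116} (1994), 1--64.

[BPS 13] E. Bayer--Fluckiger, R. Parimala \& J--P. Serre, {\it Hasse principle for
$G$--trace forms}, Izvestiya Math. {\bf 77} (2013), 437--460.

[J 40] N. Jacobson, {\it A note on hermitian forms}, Bull. Amer. Math. Soc.
{\bf 46} (1940), 264--268.

[K 91] M. Knus, {\it Quadratic and Hermitian Forms over Rings}, Grundlehren math.
Wiss. {\bf 294}, Springer--Verlag, 1991.

[KMRT 98] M. Knus, A. Merkurjev, M. Rost \& J--P. Tignol, {\it The Book of
Involutions}, AMS Colloquium Publications {\bf 44}, 1998.

[La 05] T.Y. Lam, {\it Introduction to Quadratic Forms over Fields}, Graduate
Studies in Math. {\bf 67}, AMS, 2005.

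[LU 03] D.W. Lewis \& T. Unger, {\it A local--global principle for algebras with
involution and hermitian forms}, Math. Z. {\bf 244} (2003), 469--477.

[M 86] J. Morales, {\it Integral bilinear forms with a group action}, J. Algebra
{\bf 98} (1986), 470--484.

[QSS 79] H--G. Quebbemann, W. Scharlau \& M. Schulte, {\it Quadratic and hermitian
forms in additive and abelian categories}, J. Algebra {\bf 59} (1979), 264--289.

[Re 75] I. Reiner, {\it Maximal Orders}, Academic Press, 1975.

[Ro 58] P. Roquette, {\it Realisierung von Darstellungen endlicher nilpotenter
Gruppen}, Arch. Math. {\bf 9} (1958), 241--250.

[S 70] W. Scharlau, {\it Induction theorems and the structure of the Witt group},
Invent. Math. {\bf 11} (1970), 37--44.

[S 85] W. Scharlau, {\it Quadratic and Hermitian Forms}, Grundlehren math. Wiss.
{\bf 270}, Springer--Verlag, 1985.

[Se 77] J--P. Serre, {\it Linear Representations of Finite Groups}, Graduate Texts
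in Math. {\bf 42}, Springer--Verlag, 1977.

\end{document}
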